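\documentclass[reqno,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,booktabs}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\ie}{\mathrm{i}}
\newcommand{\dif}{\,\mathrm{d}}
\DeclareMathOperator{\arsinh}{arsinh}

\title[A short proof of Atkinson's formula]{A short proof of Atkinson's formula with an explicit error term}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11M06, 11N37; 41A60}
\keywords{Riemann zeta-function, Mean square theorems, Explicit results}

\begin{document}

\begin{abstract}
We give a short proof of Atkinson's formula for the mean square of the Riemann zeta-function on the critical line. The remainder is shown to be at most $60\log^2T$ for $T\geq10^6$ and $T/10\leq N\leq 2T$, which contains the explicit version of Simoni\v{c} and Starichkova. Both of Atkinson's sums come from a single type of integral, which we evaluate with Schwarz's lemma.
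\end{abstract}

\maketitle

\section{Introduction}

One of the oldest questions about the Riemann zeta-function on the critical line concerns the size of the function $E(T)$ defined by
\begin{equation}
\label{eq:E}
\int_0^T\left|\zeta\left(\tfrac12+\ie t\right)\right|^2\dif t=T\log\frac{T}{2\pi}+(2\gamma-1)T+E(T),
\end{equation}
where $\gamma$ is Euler's constant. Hardy and Littlewood found the leading term in 1918, and Ingham~\cite{Ing} showed that $E(T)\ll\sqrt T\log T$. The exponent $1/2$ has since been lowered many times, for instance to $1515/4816+\varepsilon$ by Bourgain and Watt~\cite{BW}. The truth is expected to be $1/4+\varepsilon$.

In 1949, Atkinson~\cite{Atk} expressed $E(T)$, up to a very small error, by two finite sums involving the divisor function $d(n)$. We use the normalisation\footnote{In~\cite{SS} the coefficient in $\Sigma_1$ is written with an auxiliary function $e(T,n)$. Multiplying it out gives the expression used here.} of~\cite{SS}.

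\begin{theorem}
\label{thm:Atk}
Fix $0<A'\leq A''$, and let $N$ be a positive integer with $A'T\leq N\leq A''T$. Put
\begin{gather*}
\Sigma_1:=\sum_{n\leq N}(-1)^n\frac{d(n)}{\sqrt n}\left(1+\frac{2T}{\pi n}\right)^{-\frac14}\left(\arsinh\sqrt{\frac{\pi n}{2T}}\right)^{-1}\cos f(T,n),\\
\Sigma_2:=-2\sum_{n\leq\mathcal Z}\frac{d(n)}{\sqrt n}\left(\log\frac{T}{2\pi n}\right)^{-1}\cos g(T,n),
\end{gather*}
where
\begin{gather*}
\mathcal Z:=\frac14\left(\sqrt{N+\frac12+\frac{2T}{\pi}}-\sqrt{N+\frac12}\right)^2,\qquad
g(T,n):=T\log\frac{T}{2\pi n}-T+\frac\pi4,\\
f(T,n):=2T\arsinh\sqrt{\frac{\pi n}{2T}}+\sqrt{\pi^2n^2+2\pi nT}-\frac\pi4.
\end{gather*}
Then $\mathfrak E(T):=E(T)-\Sigma_1-\Sigma_2\ll\log^2T$ as $T\to\infty$.
\end{theorem}

This formula underlies Heath-Brown's twelfth moment estimate~\cite{HB} and Jutila's comparison of $E(T)$ with the divisor problem~\cite{Jut83}. Atkinson's proof combines the analytic continuation of a double zeta-function, Vorono\"{i}'s series and a general saddle point theorem. Motohashi~\cite{Mot} argued instead from an approximate functional equation for $\zeta^2(s)$ and reached the better order $O(\log T)$. Jutila~\cite{Jut97,Jut98} and Lukkarinen~\cite{Luk} started from the Laplace transform of $|\zeta(1/2+\ie t)|^2$.

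Numerical bounds for $E(T)$ are recent, see~\cite{DHZ,DZ}. Simoni\v{c} and Starichkova~\cite[Theorem 2]{SS} made Atkinson's argument explicit and obtained
\begin{equation}
\label{eq:SS}
|\mathfrak E(T)|\leq a_1\log^2T+a_2\log T+a_3\qquad(T\geq T_0)
\end{equation}
for three pairs $(A',A'')$ and for $T_0=10^{20},10^{30},\ldots,10^{100},10^{1000}$. Their constants are summarised in Table~\ref{tab:SS}. Our aim is a short proof of the following statement.

\begin{theorem}
\label{thm:main}
If $T\geq10^6$ and $N$ is an integer with $T/10\leq N\leq2T$, then
\[
|\mathfrak E(T)|\leq60\log^2T.
\]
\end{theorem}

\begin{table}[h]
\centering
\begin{tabular}{llllll}
\toprule
$A'$ & $A''$ & $a_1$ & $a_2$ & $a_3$ at $T_0=10^{20}$ & $a_3$ at $T_0=10^{1000}$\\
\midrule
$0.9$ & $1.1$ & $95$ & $275$ & $2.4\cdot10^{20}$ & $825$\\
$0.5$ & $1.5$ & $217$ & $814$ & $3.4\cdot10^{20}$ & $2194$\\
$0.1$ & $1.9$ & $2444$ & $13197$ & $2.0\cdot10^{21}$ & $33903$\\
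\bottomrule
\end{tabular}
\smallskip
\caption{The constants in~\eqref{eq:SS}. The remaining values of $a_3$ lie between those shown.}
\label{tab:SS}
\end{table}

Since $a_1\geq95$ and $a_2,a_3>0$ throughout, Theorem~\ref{thm:main} implies every case of~\eqref{eq:SS}. The same argument proves Theorem~\ref{thm:Atk} for arbitrary $A'$ and $A''$. It does not give Motohashi's $O(\log T)$.

The closest earlier work is that of Jutila and Lukkarinen,\footnote{Our description of~\cite{Jut97,Jut98,Luk,Mot} is second-hand, see~\cite{SS,Ivi}, and we have not compared these texts with our proof line by line. No novelty is claimed for the use of the Laplace transform or of Wigert's formula.} to whom we owe the plan of inverting a Laplace transform. The link between this transform and the series $\sum d(n)e^{2\pi\ie nz}$ goes back to Kober~\cite{Kob}. The transformation law of that series is due to Wigert~\cite{Wig}, and Bettin and Conrey~\cite[Theorem 3]{BC} combined the two in an exact formula. We keep the argument short by three observations.
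\begin{enumerate}
\item If the inversion integral is cut at one suitable complex point, the two pieces have the same form and produce exactly the ranges $n\leq N$ and $n\leq\mathcal Z$. No smoothing is needed and everything converges absolutely.
\item The two phases are $\log(1+1/z)$ and $-\log z$. One partial fraction identity controls both on the whole contour.
\item Schwarz's lemma handles amplitude and phase together at the saddle point, so no higher derivatives have to be estimated.
\end{enumerate}
We use neither Vorono\"{i}'s series, nor Bessel functions, nor any bound in the divisor problem. About $\zeta(s)$ we need only the functional equation, the pole and trivial estimates. All constants can be checked by hand.

Section~\ref{sec:Wigert} contains Wigert's formula with an explicit remainder (Lemma~\ref{lem:Wigert}). It is used in Section~\ref{sec:two} to reduce $E(T)$ to two integrals (Proposition~\ref{prop:two}). Their terms are evaluated in Section~\ref{sec:saddle} (Proposition~\ref{prop:saddle}) and summed in Section~\ref{sec:proof}. Logarithms and powers take their principal values, and we write $\omega:=e^{\pi\ie/4}$ and $L:=\log T$.

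\section{On Wigert's formula}
\label{sec:Wigert}

For $\Im z>0$ let
\[
S(z):=\sum_{n=1}^\infty d(n)e^{2\pi\ie nz},\qquad P(z):=\frac{\gamma-\log(-2\pi\ie z)}{-2\pi\ie z}.
\]
Both functions take conjugate values at $z$ and $-\bar z$. Since $|\gamma-\log2\pi\pm\pi\ie/2|<2.1$,
\begin{equation}
\label{eq:P}
|P(z)|\leq\frac{2.1+\bigl|\log|z|\bigr|}{2\pi|z|}.
\end{equation}
The next lemma is classical apart from its constants. We follow the derivation in~\cite[Theorem 1]{BC}.

\begin{lemma}
\label{lem:Wigert}
For $0<\Im u<\pi$ we have
\begin{equation}
\label{eq:F}
F(u):=e^{u/2}\bigl(S(e^u)-P(e^u)\bigr)=\frac1{2\pi}\int_{-\infty}^\infty\frac{|\zeta(\frac12+\ie t)|^2}{1-\ie e^{-\pi t}}\,e^{\ie ut}\dif t,
\end{equation}
and for $0<\arg z\leq2$ we have
\begin{equation}
\label{eq:Wigert}
S(z)=\frac1zS\left(-\frac1z\right)+P(z)+R(z),\qquad|R(z)|\leq\frac14+\sqrt{|z|}.
\end{equation}
\end{lemma}

\begin{proof}
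Put $K(s):=\zeta(s)\zeta(1-s)$. Mellin's integral for the exponential function and the functional equation $\zeta(1-s)=2(2\pi)^{-s}\cos(\pi s/2)\Gamma(s)\zeta(s)$ give
\begin{equation}
\label{eq:Mellin}
S(z)=\frac1{2\pi\ie}\int_{(3/2)}\Gamma(s)\zeta^2(s)(-2\pi\ie z)^{-s}\dif s=\frac1{2\pi\ie}\int_{(3/2)}\frac{K(s)z^{-s}}{1+e^{-\pi\ie s}}\dif s.
\end{equation}
The integrand decays exponentially in vertical strips. It has residue $P(z)$ at $s=1$ and residue $1/4$ at $s=0$. Moving the line to $\Re s=1/2$ and writing $s=1/2-\ie t$ proves~\eqref{eq:F}.

Next, apply~\eqref{eq:Mellin} at $-1/z=e^{\pi\ie}/z$ and replace $s$ by $1-s$. This yields
\[
\frac1zS\left(-\frac1z\right)=\frac1{2\pi\ie}\int_{(-1/2)}\frac{K(s)z^{-s}}{1-e^{-\pi\ie s}}\dif s.
\]
Moving the line in~\eqref{eq:Mellin} to $\Re s=-1/2$ and subtracting, we find
\[
R(z)=\frac14+\frac1{2\pi}\int_{(-1/2)}\frac{K(s)z^{-s}}{\sin\pi s}\dif s.
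\]
For $s=-1/2+\ie t$ we have $|\Gamma(1-s)|^2=\pi|s|^2/\cosh\pi t$ and $2|\sin(\pi s/2)|^2=\cosh\pi t$. Hence $|K(s)|=|s||\zeta(1-s)|^2/(2\pi)\leq1.1|s|$ by the functional equation. Also $|z^{-s}/\sin\pi s|\leq2\sqrt{|z|}\,e^{-1.1|t|}$, because $\arg z\leq2$. The bound for $R(z)$ follows from
\[
\frac{1.1}{2\pi}\int_{-\infty}^\infty\left(1+2|t|\right)e^{-1.1|t|}\dif t<1.\qedhere
\]
\end{proof}

\section{Reduction to two integrals}
\label{sec:two}

In this section $T$ and $N$ are as in Theorem~\ref{thm:main}. Let $X:=T/(2\pi\mathcal Z)$. The definition of $\mathcal Z$ says that $X>1$ and
\begin{equation}
\label{eq:X}
\frac{(X-1)^2}{X}=\frac{2\pi}{T}\left(N+\frac12\right),\qquad\text{whence}\qquad2.16\leq X\leq14.6.
\end{equation}
Define
\begin{align*}
U_1(z)&:=\log\left(1+\frac1z\right),&\varphi_1(z)&:=\frac{2\sinh(U_1(z)/2)}{U_1(z)},&z_1&:=\frac1{\bar z_2-1},\\
U_2(z)&:=-\log z,&\varphi_2(z)&:=\frac{z^{-1/2}}{U_2(z)},&z_2&:=X+\frac\omega T,
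\end{align*}
and
\[
\mathcal J_j:=\int_{z_j}^{\ie\infty}S(z)\varphi_j(z)e^{\ie TU_j(z)}\dif z\qquad(j=1,2).
\]
The function $\varphi_je^{\ie TU_j}$ is holomorphic in the upper half-plane and bounded there for $|z|\geq2$. The path may therefore end along any ray on which $\Im z\to\infty$.

\begin{proposition}
\label{prop:two}
We have $\left|E(T)-2\Im(\mathcal J_1+\mathcal J_2)\right|\leq75L$.
\end{proposition}

The main term in~\eqref{eq:E} will be removed by the following comparison.

\begin{lemma}
\label{lem:P}
If $|u|\leq3$ and $0<\Im u\leq1$, then $\left|e^{u/2}P(e^u-1)-P(u)\right|\leq1$.
\end{lemma}

\begin{proof}
Write $e^u-1=\sigma ue^{u/2}$, where $\sigma=\sinh(u/2)/(u/2)$. The power series of $\sigma$ shows that $|\sigma-1|\leq|u|^2/18\leq1/2$, so $|\log\sigma|\leq|u|^2/9$. Now
\[
e^{u/2}P(e^u-1)-P(u)=\frac1\sigma\left((1-\sigma)P(u)+\frac{\log\sigma}{2\pi\ie u}+\frac1{4\pi\ie}\right).
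\]
As $|u|^2|P(u)|\leq2$ by~\eqref{eq:P}, the modulus is at most $2\left(\frac19+\frac1{6\pi}+\frac1{4\pi}\right)<1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:two}]
Write $\log z_2=\xi_0+\ie c$. By~\eqref{eq:X},
\[
0.77\leq\xi_0\leq2.71,\qquad\frac1{22T}\leq c\leq\frac1{3T}.
\]
We work on the line $u=\xi+\ie c$, where $W(u):=e^{-\ie uT}/(-\ie u)$ satisfies $|W(u)|\leq1.4/|u|$.

\emph{Inversion.} The function $F(u)$ decays exponentially as $\xi\to+\infty$ by its definition, and as $\xi\to-\infty$ by~\eqref{eq:Wigert}. We may thus apply Fourier inversion to~\eqref{eq:F} and integrate over $t\leq T$, obtaining
\[
\int_{-\infty}^T\frac{|\zeta(\frac12+\ie t)|^2}{1-\ie e^{-\pi t}}\dif t=\int_{-\infty}^\infty F(u)W(u)\dif\xi.
\]
The weight on the left has real part $1/(1+e^{-2\pi t})$, whose values at $t$ and $-t$ add up to $1$. So the real part of the left side exceeds the integral in~\eqref{eq:E} by
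\[
\delta:=\int_T^\infty\frac{|\zeta(\frac12+\ie t)|^2}{1+e^{2\pi t}}\dif t,
\]
and $0\leq\delta\leq1$ since $|\zeta(\frac12+\ie t)|\leq2+2t$. Moreover,
\[
\int_0^\infty\left(t\log\frac t{2\pi}+(2\gamma-1)t\right)e^{\ie ut}\dif t=\frac{2\pi P(u)}{-\ie u},
\]
so by inversion the main term in~\eqref{eq:E} equals $\int_{-\infty}^\infty P(u)W(u)\dif\xi$. We subtract and fold the line by $u\mapsto-\bar u$, which conjugates $P$ and $W$. The result is
\begin{equation}
\label{eq:H}
E(T)+\delta=\Re\int_0^\infty H(u)W(u)\dif\xi,\qquad H(u):=F(u)+\overline{F(-\bar u)}-2P(u).
\end{equation}
Formula~\eqref{eq:Wigert} at $z=e^{-\bar u}$ gives $\overline{F(-\bar u)}=e^{u/2}S(e^u)+e^{-u/2}\,\overline{R(e^{-\bar u})}$. Together with~\eqref{eq:P}, this shows that for $\xi\geq0$
\begin{equation}
\label{eq:H2}
\left|H(u)-2e^{u/2}S(e^u)+2P(u)\right|\leq e^{-\xi/2}\left(\frac{2.1+\xi}{2\pi}+\frac54\right)\leq2e^{-\xi/3}.
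\end{equation}

\emph{The range $\xi\geq\xi_0$.} Here $|P(u)|$ and $e^{-\xi/3}$ are both at most $\xi^{-1/2}$. Replacing $H(u)$ by $2e^{u/2}S(e^u)$ in~\eqref{eq:H} therefore costs at most $5.6\int_{0.77}^\infty\xi^{-3/2}\dif\xi<13$. The substitution $z=e^u$ turns what remains into $2\Im\mathcal J_2$.

\emph{The range $0\leq\xi\leq\xi_0$.} We use $S(e^u)=S(e^u-1)$ and apply~\eqref{eq:Wigert} at $e^u-1$. This point has argument at most $(\pi+c)/2$, and $|e^u-1|\leq|e^u|\leq15$, so $|e^{u/2}R(e^u-1)|\leq16$. By~\eqref{eq:H2} and Lemma~\ref{lem:P},
\[
\left|H(u)-\frac{1}{\sinh(u/2)}\,S\left(\frac{-1}{e^u-1}\right)\right|\leq2+2+32=36.
\]
Since $\int_0^{\xi_0}|u|^{-1}\dif\xi\leq1+\log(\xi_0/c)\leq L+5.1$, this replacement costs at most $50.4(L+5.1)$.

Now conjugate the remaining integrand, which does not change its real part, and substitute $z=1/(e^{\bar u}-1)$. Then $\bar u=U_1(z)$ and $\mathrm d\xi=-4\sinh^2(U_1(z)/2)\dif z$, and we obtain
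\[
2\Im\int_{z_1}^{z_*}S(z)\varphi_1(z)e^{\ie TU_1(z)}\dif z,\qquad z_*:=-\frac12+\frac\ie2\cot\frac c2.
\]
On the vertical ray above $z_*$ we have $U_1(z)=-\ie v$ with $0<v\leq c$. Thus $|\varphi_1e^{\ie TU_1}|\leq1.4$ there, while $|S(z)|\leq2e^{-2\pi\Im z}$. Passing to $2\Im\mathcal J_1$ costs less than $1$.

The errors, including $\delta$, add up to at most $50.4(L+5.1)+15$. This is less than $75L$ because $L\geq13.8$.
\end{proof}

\section{The saddle point lemma}
\label{sec:saddle}

Let $U$ be either $U_1$ or $U_2$, and let $T>0$. For a positive integer $n$ put
\[
\theta_n(z):=TU(z)+2\pi nz,\qquad\nu(x):=-\frac{T}{2\pi}U'(x).
\]
Thus $\nu(x)$ is $T/(2\pi x(1+x))$ or $T/(2\pi x)$, and it decreases from $\infty$ to $0$ on $x>0$. The phase $\theta_n$ has one positive stationary point $y_n$, given by $\nu(y_n)=n$.

\begin{proposition}
\label{prop:saddle}
Let $x_0>0$, $0<\rho\leq1/2$ and $0<\eta\leq\rho x_0$. Let $\varphi$ be holomorphic with $|\varphi|\leq B$ on $\Re z\geq(1-\rho)x_0$. Put
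\[
M:=\nu(x_0),\qquad h:=\sqrt{\frac{2x_0}{M}},\qquad k(t):=\min\left\{h,\frac1{\sqrt2\pi|t-M|}\right\}.
\]
Then
\[
\int_{x_0+\omega\eta}^{\ie\infty}\varphi(z)e^{\ie\theta_n(z)}\dif z=\omega\varphi(y_n)\sqrt{\frac{2\pi}{TU''(y_n)}}\,e^{\ie\theta_n(y_n)}+\mathcal R_n,
\]
where the first term on the right is omitted if $n>M$, and
\begin{equation}
\label{eq:Rn}
|\mathcal R_n|\leq\frac{B}{\rho^3\sqrt{x_0}\,n^{3/2}}+Bk(n)e^{-\sqrt2\pi(n-M)\eta}.
\end{equation}
\end{proposition}

All that we need to know about the phase is contained in one lemma.

\begin{lemma}
\label{lem:phase}
For each $x>0$ there is a function $Q_x$, holomorphic on $|z-x|<x$, such that $Q_x(x)=TU''(x)/2$ and, on this disc,
\[
\theta_n(z)=\theta_n(x)+2\pi\bigl(n-\nu(x)\bigr)(z-x)+(z-x)^2Q_x(z),\qquad\Re Q_x(z)\geq\frac{\pi\nu(x)}{2x}.
\]
In particular, for real $r$ with $|r|<x$,
\begin{equation}
\label{eq:decay}
\left|e^{\ie\theta_n(x+\omega r)}\right|\leq\exp\left(-\sqrt2\pi\bigl(n-\nu(x)\bigr)r-\frac{\pi\nu(x)}{2x}r^2\right).
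\end{equation}
\end{lemma}

\begin{proof}
Let $b=1$ if $U=U_1$ and $b=\infty$ if $U=U_2$. Integrate the identity
\[
\frac1{z+t}-\frac1{x+t}=-\frac{z-x}{(x+t)^2}+\frac{(z-x)^2}{(x+t)^2(z+t)}
\]
over $0<t<b$. The left side gives $U(z)-U(x)$, so the expansion holds with
\[
Q_x(z):=T\int_0^b\frac{x+t}{z+t}\cdot\frac{\mathrm dt}{(x+t)^3}.
\]
The number $w=(z+t)/(x+t)$ satisfies $|w-1|<1$, so $\Re(1/w)>1/2$. Hence $\Re Q_x(z)\geq Q_x(x)/2=TU''(x)/4$. It remains to note that $xU''(x)\geq-U'(x)$ in both cases.
\end{proof}

The contour below is the one used by Atkinson~\cite{Atk}. Freezing the Gaussian variable and estimating by Cauchy's inequality is a feature of Perron's saddle point method, see~\cite{OS}. Our use of Schwarz's lemma is a variant of this idea.

\begin{proof}[Proof of Proposition~\ref{prop:saddle}]
By Cauchy's theorem we may integrate along the polygon with vertices
\begin{align*}
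&x_0+\omega\eta,\quad x_0(1+\rho\omega),\quad\infty\cdot(1+\rho\omega)&&\text{if }n>M,\\
&x_0+\omega\eta,\quad x_0(1-\rho\omega),\quad y_n(1-\rho\omega),\quad y_n(1+\rho\omega),\quad\infty\cdot(1+\rho\omega)&&\text{if }n\leq M.
\end{align*}
In the second case $y_n\geq x_0$, so both paths lie in the region where $|\varphi|\leq B$.

\emph{The first segment.} Here $z=x_0+\omega r$ with $(n-M)(r-\eta)\geq0$. By~\eqref{eq:decay} the integrand is at most
\[
Be^{-\sqrt2\pi(n-M)\eta}\cdot e^{-\sqrt2\pi|n-M||r-\eta|}\cdot e^{-\pi r^2/h^2}.
\]
Dropping either of the last two factors and integrating gives the second term in~\eqref{eq:Rn}.

\emph{The radial parts.} Here $z=x(1\pm\rho\omega)$, the sign is that of $n-\nu(x)$, and $x$ runs once through $[x_0,\infty)$. By~\eqref{eq:decay},
\[
\left|e^{\ie\theta_n(z)}\right|\leq\exp\left(-\frac{\pi\rho^2x}2\bigl(|n-\nu(x)|+\nu(x)\bigr)\right)\leq e^{-\pi\rho^2nx/2}.
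\]
Using $|\mathrm dz|\leq\frac32\dif x$ and $e^{-v}\leq1/(2\sqrt v)$, we bound these parts by
\[
\frac{3B}{\pi\rho^2n}\,e^{-\pi\rho^2nx_0/2}\leq\frac{B}{2\rho^3\sqrt{x_0}\,n^{3/2}}.
\]

\emph{The segment through the saddle point.} Let $n\leq M$ and $y=y_n$. For real $r$ define
\[
G_r(w):=\varphi(y+w)\exp\left(-r^2Q_y(y+w)\right)\qquad(|w|\leq\rho y).
\]
By Lemma~\ref{lem:phase} we have $|G_r(w)|\leq Be^{-\pi nr^2/(2y)}$, and the segment contributes
\[
\omega e^{\ie\theta_n(y)}\int_{-\rho y}^{\rho y}G_r(\omega r)\dif r=\omega e^{\ie\theta_n(y)}\int_{-\rho y}^{\rho y}\frac{G_r(\omega r)+G_r(-\omega r)}2\dif r,
\]
since $G_{-r}=G_r$. For fixed $r$, the holomorphic function $\frac12(G_r(w)+G_r(-w))-G_r(0)$ vanishes to second order at $w=0$. By Schwarz's lemma its modulus at $w=\omega r$ is at most
\[
2B\left(\frac r{\rho y}\right)^2e^{-\pi nr^2/(2y)}.
\]
The same expression bounds $|G_r(0)|$ when $|r|>\rho y$. We may therefore replace the integral by
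\[
\int_{-\infty}^\infty G_r(0)\dif r=\varphi(y)\sqrt{\frac{2\pi}{TU''(y)}},
\]
with an error at most
\[
\frac{2B}{\rho^2y^2}\int_{-\infty}^\infty r^2e^{-\pi nr^2/(2y)}\dif r=\frac{2\sqrt2B}{\pi\rho^2\sqrt y\,n^{3/2}}\leq\frac{B}{2\rho^3\sqrt{x_0}\,n^{3/2}}.
\]
Adding the three bounds gives~\eqref{eq:Rn}.
\end{proof}

\section{Proof of Theorems~\ref{thm:Atk} and~\ref{thm:main}}
\label{sec:proof}

Let $T$ and $N$ be as in Theorem~\ref{thm:main}. We expand $S(z)$ in $\mathcal J_j$ and integrate term by term, which is allowed since the path can be kept in $\Im z\geq\Im z_j>0$. To each term we apply Proposition~\ref{prop:saddle} with $U=U_j$, $\varphi=\varphi_j$, $\rho=1/3$ and $z_j=x_0+\omega\eta$.

\subsection{The parameters}

For $j=2$ we have $x_0=X$, $\eta=1/T$ and $M=\mathcal Z$.

For $j=1$ put $D:=|z_2-1|^2$, so that $1\leq D\leq200$. Then $z_1=(z_2-1)/D$, which gives $x_0=(X-1)/D$ and $\eta=1/(DT)$. The number $v=1/x_0$ lies between $X-1$ and $X-1+2/T$, and
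\[
M=\frac T{2\pi}\cdot\frac{v^2}{1+v}.
\]
The function $v^2/(1+v)$ has derivative between $0$ and $1$, so~\eqref{eq:X} yields $N+\frac12\leq M\leq N+\frac12+\frac1\pi$. The condition $n\leq M$ is thus the same as $n\leq N$.

In both cases
\begin{equation}
\label{eq:par}
\frac1{14}\leq x_0\leq15,\quad\frac T{100}\leq M\leq2T+1,\quad\frac1{200T}\leq\eta\leq\frac1T,\quad\sqrt2\pi M\eta\leq\frac13.
\end{equation}
For the last inequality, $\sqrt2\pi M\eta$ equals $1/(\sqrt2X)<0.33$ if $j=2$. If $j=1$, then $D\geq(X-1)^2$ and~\eqref{eq:X} show that it is at most $(N+1)/(N+\frac12)$ times this number.

We may take $B=2.3$ in both cases. Indeed, on $\Re z\geq\frac23X\geq1.44$ we have $|\varphi_2(z)|\leq1/(1.2\log1.44)<2.3$. On $\Re z\geq1/21$ we have
\[
|U_1(z)|=\left|\int_0^1\frac{\mathrm dt}{z+t}\right|\leq\log22.
\]
As $\varphi_1$ is a power series in $U_1$ with non-negative coefficients, $|\varphi_1(z)|\leq\varphi_1(1/21)<1.5$ there.

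\subsection{The main terms}

For $n\leq M$, the main term of Proposition~\ref{prop:saddle} contributes
\[
2d(n)\,c_n\sin\left(\theta_n(y_n)+\frac\pi4\right),\qquad c_n:=\varphi_j(y_n)\sqrt{\frac{2\pi}{TU_j''(y_n)}},
\]
to $2\Im\mathcal J_j$. For $j=2$ we have $y_n=T/(2\pi n)$, and so
\[
c_n=-\frac1{\sqrt n}\left(\log\frac T{2\pi n}\right)^{-1},\qquad\theta_n(y_n)=\frac\pi4-g(T,n).
\]
For $j=1$ we have $y_n(1+y_n)=T/(2\pi n)$. Hence $2y_n+1=\sqrt{1+2T/(\pi n)}$ and $U_1(y_n)=2\arsinh\sqrt{\pi n/(2T)}$, which give
\[
c_n=\frac1{\sqrt n\,U_1(y_n)}\left(1+\frac{2T}{\pi n}\right)^{-\frac14},\qquad\theta_n(y_n)=f(T,n)+\frac\pi4-\pi n.
\]
In either case the main terms add up to exactly $\Sigma_j$. Therefore
\begin{equation}
\label{eq:J}
|2\Im\mathcal J_j-\Sigma_j|\leq2\sum_{n=1}^\infty d(n)|\mathcal R_n|.
\end{equation}

\subsection{The error terms}

One divisor sum remains to be estimated.

\begin{lemma}
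\label{lem:sum}
In the notation of Proposition~\ref{prop:saddle}, if $M\geq1$, then
\begin{multline*}
\sum_{n=1}^\infty d(n)k(n)e^{-\sqrt2\pi(n-M)\eta}\leq\frac{\sqrt2}\pi\log^2\left(1+\frac1\eta\right)\\
+e^{\sqrt2\pi M\eta}\left(4\sqrt{x_0}+(2+\log2M)\left(2h+\frac{\sqrt2}\pi\log M\right)\right).
\end{multline*}
\end{lemma}

\begin{proof}
For $n>2M$ we have $n-M\geq n/2$, so the $n$th term is at most $\sqrt2\,d(n)e^{-2n\eta}/(\pi n)$. Writing $n=lm$ and using $2lm\geq l+m$, we get
\[
\sum_{n=1}^\infty\frac{d(n)}ne^{-2n\eta}\leq\left(\sum_{m=1}^\infty\frac{e^{-m\eta}}m\right)^2\leq\log^2\left(1+\frac1\eta\right).
\]

For $n\leq2M$ we bound the exponential by $e^{\sqrt2\pi M\eta}$, and $d(n)$ by twice the number of divisors $m\leq\sqrt{2M}$ of $n$. The function $k$ rises and then falls, so its sum over the multiples of $m$ in $[0,2M]$ is at most $h+m^{-1}\int_0^{2M}k(t)\dif t$. This integral is at most $2h+(\sqrt2/\pi)\log M$. Summing over $m$ and using $2h\sqrt{2M}=4\sqrt{x_0}$ completes the proof.
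\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By~\eqref{eq:par} we have $h\leq0.055$, and $L\geq13.8$ gives $2h+(\sqrt2/\pi)\log M\leq L/2$. The sum in Lemma~\ref{lem:sum} is thus at most
\[
0.451(L+5.3)^2+1.4\left(15.5+\frac{L(L+3.4)}2\right)\leq2L^2.
\]
The first term in~\eqref{eq:Rn}, summed against $d(n)$, gives at most
\[
27\sqrt{14}\,\zeta^2(3/2)B\leq690B\leq3.7BL^2.
\]
Hence the right side of~\eqref{eq:J} is at most $2\cdot2.3\cdot5.7L^2<26.3L^2$. With Proposition~\ref{prop:two} we conclude that
\[
|\mathfrak E(T)|\leq52.6L^2+75L\leq60L^2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Atk}]
For general $A',A''$ and large $T$, the equation in~\eqref{eq:X} confines $X$ to a fixed interval $[X',X'']\subset(1,\infty)$. We repeat the argument with constants depending on this interval.

In the proof of Proposition~\ref{prop:two} we have $\xi_0\asymp1$ and $c\asymp1/T$. The only new feature is that $|u|$ may exceed $3$ when $\xi\leq\xi_0$. For such $u$, both terms in Lemma~\ref{lem:P} are $O(1)$ by~\eqref{eq:P}. The error in that proposition is therefore $O(L)$.

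In the present section we fix $\rho\leq1/2$ with $(1-\rho)X'>1$. Then $B\ll1$, and each of $x_0$, $M/T$ and $\eta T$ is $\asymp1$. The main terms are unchanged, and~\eqref{eq:Rn} and Lemma~\ref{lem:sum} bound the right side of~\eqref{eq:J} by $O(L^2)$.
\end{proof}

\end{document}
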